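\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\JV}{\mathcal J_V}
\newcommand{\JC}{\mathcal J_V^{\mathbb C}}
\newcommand{\M}{\mathcal M}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Deformation Invariance of Relative Ruan Invariants: A Short Proof and Two Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative Ruan invariant of Dorfmeister and Li counts embedded pseudoholomorphic curves in a symplectic 4-manifold having given contact with a symplectic surface $V$. We give a short proof of its deformation invariance under the conventions with which that theorem is stated, and we allow arbitrary contact orders at prescribed points. One convention is that no curves limit into $V$; we derive a criterion for this from Abel's theorem. Two examples show that invariance is false if this convention is dropped, or if tangencies may move along $V$.
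\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counts of pseudoholomorphic curves have served as symplectic invariants since Gromov's work \cite{Gr}. In dimension four one can count embedded curves instead of maps, as was done by Ruan \cite{R} and Taubes \cite{T}. Counts of maps relative to a symplectic hypersurface $V$ were developed in \cite{IP} and \cite{LR}. Dorfmeister and Li \cite{DL} combined the two ideas. Their number $Ru^V(A,[\mathcal I_A])$ counts connected embedded curves in a class $A$, subject to incidence and contact data $\mathcal I_A$. Their main result, \cite[Theorem 5.2]{DL}, says that it depends only on $A$, the class of the data and the deformation class of $(X,V,\omega)$.

That theorem is formulated under two conventions:
\begin{itemize}
\item[(a)] no curves limit into $V$ (the opening of Section 5 of \cite{DL});
\item[(b)] the curves counted meet $V$ transversally (Definition 2.10 there).
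\end{itemize}
We give a short proof of the theorem so formulated. The proof does not need the stability assumption made on $V$ in \cite{DL}. It also relaxes (b): contacts at prescribed points may have any order. In addition we prove (a) for generic almost complex structures of the kind used in \cite{IP}, when $V$ is stable and a numerical condition on exceptional spheres holds.

More than this is intended in \cite{DL}. Convention (a) is presented there as a generic property, and higher contact orders are also attached to points which move on $V$. \emph{We do not prove the theorem in this wider sense, because it is then false.} Each of the two extensions fails separately, see Theorem \ref{false}.

The proof discards everything about a limit curve except its underlying cycle. A contact order is a local intersection number, so it is linear in the multiplicities of the cycle. Compactness then follows from the identity \eqref{identity} and the estimate \eqref{key}. We need neither curves with several levels nor any regularity of $V$ as a curve. Lemma \ref{generic} and Sections \ref{compact} and \ref{invariance} contain the whole argument. The rest of the paper concerns convention (a) and the counterexamples. The rim tori refinement and the disconnected count of \cite{DL} are not discussed.

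The ingredients have the following sources. The inequality in Lemma \ref{numerical} is a weighted form of the one behind the absolute invariants, see \cite{T} and \cite[Lecture 2]{McD}. Transversality for jets, and the use of intersection numbers to follow a tangency into a limit, come from \cite{CM}; see also \cite{MSi}. Lemma \ref{realize} is a standard device, compare \cite{T} and \cite{GW}. Lemma \ref{abel} is implicit in the compactness theorems of \cite{IP} and \cite{FT}; we prove it directly from Stokes' theorem. The examples adapt the change of sign which Taubes found for tori \cite{T}. Related bifurcations from multiple covers in dimension six are studied in \cite{BS}.

\section{Relative Submanifolds}

Let $(X,\omega)$ be a closed connected symplectic 4-manifold with canonical class $K$. Let $V\subset X$ be a closed connected symplectic surface, with class $\mathfrak V$ and normal bundle $N$. For $B\in H_2(X,\mathbb Z)$ put
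\[
d_B=\tfrac12(B^2-K\cdot B),\qquad g_B=1+\tfrac12(B^2+K\cdot B),\qquad l_B=B\cdot\mathfrak V .
\]
Then $B^2=d_B+g_B-1$. The surface $V$ is \emph{stable} if $d_{\mathfrak V}\ge0$. As in \cite{DL}, we fix a class $A$ which is not \emph{multiply toroidal}, that is, not of the form $mB$ with $m\ge2$ and $B^2=K\cdot B=0$. An \emph{exceptional sphere} is an embedded sphere whose class $E$ has $E^2=K\cdot E=-1$.

Let $\JV$ be the space of $\omega$-compatible almost complex structures for which $V$ is holomorphic. Every embedded $J$-holomorphic curve $S$ has a \emph{normal operator} $D_S$. This is the real linear Cauchy--Riemann operator on its normal bundle which governs its deformations. Let $\JC\subset\JV$ be the subset on which $D_V$ is complex linear, which is the condition imposed in \cite{IP}. For $J\in\JC$ the operator $D_V$ makes $N$ a holomorphic line bundle.

\subsection{Background}\label{background}
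We use the following standard facts; see \cite{McS}, \cite{W}, \cite{H} and \cite[Lemma 3.4]{IP}.

\emph{Intersections.} Distinct irreducible $J$-holomorphic curves meet in finitely many points, each with positive multiplicity. An irreducible curve in class $B$ has geometric genus $g_B-\delta$ with $\delta\ge0$, and $\delta=0$ exactly when it is embedded. A branch which meets $V$ and does not lie in $V$ has normal coordinate $cz^s+O(|z|^{s+1})$ with $c\ne0$. Its \emph{contact order} $s$ is the local intersection number. For a cycle $C$ not containing $V$, we write $C\cap V$ for the resulting divisor on $V$.

\emph{Gromov compactness.} If $(\omega_\nu,J_\nu)\to(\omega,J)$, then connected embedded $J_\nu$-holomorphic curves $C_\nu$ in class $A$ subconverge to a stable map of arithmetic genus $g_A$. The convergence is uniform, it is smooth away from the nodes, and no area is lost at the nodes. The image is a connected cycle $C$ in class $A$. If $C$ is an embedded curve of multiplicity one, it carries all of the genus, so there are no nodes and the convergence is smooth. If $C$ does not contain $V$, then $C_\nu\cap V\to C\cap V$ by homotopy invariance of local intersection numbers.

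\emph{Fredholm theory.} Curves of genus $g_B-\delta$ in class $B$ have index $2(d_B-\delta)$. Determinant lines are oriented by deforming to complex linear operators. This orients regular moduli spaces and gives each invertible operator a sign. Suppose that the solutions of an index zero problem over $[0,1]$ form a compact set, have no automorphisms, and are non-degenerate at both ends. Then the signed counts at the two ends agree.

\subsection{Initial Data}
The data $\mathcal I_A$ consist of $d_1$ points and $d_2$ loops in $X\setminus V$, together with $l_1$ points of $V$, $l_2$ loops in $V$ and $l_3$ copies of $V$. Here a loop is a closed oriented 1-submanifold, and the loops are disjoint and ordered. Each of the last $l_1+l_2+l_3$ members carries a contact order. We assume that the data are \emph{proper}: the orders add up to $l_A$ and
\begin{equation}\label{proper}
2d_1+d_2-l_2-2l_3=2(d_A-l_A).
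\end{equation}
(Definition 2.4 of \cite{DL} also asks that $d_1+d_2=d_A$ and $l_1+l_2+l_3=l_A$. Read literally, this would exclude all tangencies, and all prescribed contact points when there are no loops. We do not impose it.) The class $[\mathcal I_A]$ records the numbers of members, the contact orders, and the ordered lists of homology classes of the loops, in $X$ and in $V$ respectively.

Let $Q$ be the set of the $l_1$ prescribed points. Let $F$ be the divisor which they form with their orders, and put $f=\deg F$. The other $n=l_2+l_3$ contacts are called \emph{moving}; let $s_1,\dots,s_n$ be their orders. Put
\[
a=d_1+d_2,\qquad e_A=d_A-l_A+n .
\]
If all moving contacts have order one, then $e_A=d_A-f$.

\subsection{The Number $Ru^V$}
\begin{definition}
Let $\M(J)$ be the space of triples $(C,y,x)$ such that $C\neq V$ is a connected embedded $J$-holomorphic curve in class $A$, $y\in C^a$, and $x_1,\dots,x_n$ are distinct points of $V\setminus Q$ with
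\[
C\cap V=F+\textstyle\sum_j s_jx_j .
\]
Define $\ev:\M(J)\to P=X^a\times V^n$ by $\ev(C,y,x)=(y,x)$.
\end{definition}

For generic $J$ the space $\M(J)$ will be an oriented manifold of dimension $2(e_A+a)$. The product of the members of $\mathcal I_A$ other than the points of $Q$ is a cycle $Z\subset P$. By \eqref{proper} it has the complementary dimension. For generic data $Z$ is transverse to $\ev$. Moreover no curve in $\ev^{-1}(Z)$ meets a loop twice, since this is a further condition of codimension one.

Thus $\ev^{-1}(Z)$ consists of the curves in the set $\mathcal K_V(A,J,\mathcal I_A)$ of \cite{DL}, and these are non-degenerate. Each occurs $\kappa$ times, where $\kappa$ is the number of permutations of the $l_3$ free contacts which preserve the contact orders. When this set is finite,
\[
Ru^V=\kappa^{-1}\,(\ev\cdot Z).
\]
The sign of a curve is that of the linearized constraints on the oriented space $\ker D_C$, as in \cite[Section 5.2]{DL}. At a tangency the constraints are understood as conditions on jets.

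\subsection{Main Result}
Consider a path $(V_t,\omega_t)$, $t\in[0,1]$, with data of the same class at its ends. The class $[\omega_t]$ may vary. After pulling back by an isotopy of $X$, we may assume that $V$ and $Q$ do not move.

A \emph{deformation} consists of a path $J_t\in\JV(\omega_t)$ and a compact oriented bordism $W\to[0,1]\times P$ from $Z_0$ to $Z_1$. Such bordisms are swept out by moving the members of the data in their homology classes. Write $\M=\bigcup_t\{t\}\times\M(J_t)$. The \emph{curves of the deformation} are the points of the fiber product of $\M$ and $W$ over $[0,1]\times P$. We say that \emph{no curves limit into $V$} if no Gromov limit of such curves contains $V$.

\begin{theorem}\label{main}
Suppose that the moving contacts have order one. The orders at the prescribed points are arbitrary.
\begin{enumerate}
\item If no curves limit into $V$ along a generic deformation, then the sets $\mathcal K_V$ at its two ends are finite and give the same number $Ru^V$.
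\item Suppose that $V$ is stable and that
\begin{equation}\label{star}
(A-\mathfrak V)\cdot E\ge-1\quad\text{for every class $E$ of an exceptional sphere.}
\end{equation}
Then no curves limit into $V$ along a generic deformation in $\JC$. Consequently $Ru^V$, computed with generic $J\in\JC$ and generic data, depends only on $A$, $[\mathcal I_A]$ and the deformation class of $(X,V,\omega)$.
\end{enumerate}
\end{theorem}

Part (1) contains \cite[Theorem 5.2]{DL} with its conventions (a) and (b). Condition \eqref{star} is empty when $X$ is minimal. We make no claim about (2) without it.

\begin{theorem}\label{false}
In each of the following cases $V$ is stable, and $Ru^V$ takes different values at generic pairs $(J,\mathcal I_A)$ in two open subsets of $\JV\times[\mathcal I_A]$.
\begin{enumerate}
\item $X=\mathbb{CP}^2$, $V$ is a smooth cubic, $A=\mathfrak V$, and the data are nine points of $V$, each of order one.
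\item $X$ is a del Pezzo surface of degree one, $V$ is a suitable smooth curve in $|-3K|$, $A=-2K$, and the data are one point of $X\setminus V$ and four copies of $V$ with orders $2,2,1,1$.
\end{enumerate}
In case (2) no curves can limit into $V$, and the conclusion also holds with $\JC$ in place of $\JV$.
\end{theorem}

\section{Generic Almost Complex Structures}

\subsection{Simple Curves}
A \emph{simple curve} is a $J$-holomorphic map $u:\Sigma\to X$ from a closed, possibly disconnected surface, which is injective off a finite set and has no component in $V$. It is taken up to reparametrization. Its \emph{type} records:
\begin{itemize}
\item the class $A_i$ and the genus $g_{A_i}-\delta_i$ of each component;
\item the contact orders at the points of $u^{-1}(V)$ on each component;
\item which of these points have the same image, and which are sent to each point of $Q$.
\end{itemize}
There are countably many types. Let $r$ be the number of points of $u(\Sigma)$ on $V\setminus Q$, and put
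\begin{equation}\label{dimension}
e=\sum_i(d_{A_i}-\delta_i-l_{A_i})+r .
\end{equation}

\begin{lemma}\label{generic}
For generic $J\in\JV$, the simple curves of each type are cut out transversally and form an oriented manifold of dimension $2e$. Over a generic path between two such structures they form an oriented manifold with boundary, of dimension $2e+1$. The same holds in $\JC$.
\end{lemma}

\begin{proof}
Perturb $J$ in a Floer $C_\varepsilon$-space $\mathcal Y$ of variations which vanish to infinite order along $V$. Such perturbations preserve $\JV$ and $\JC$. Mark the points $z_1,\dots,z_\ell$ of $u^{-1}(V)$. With the domain fixed, the linearized equation is
\[
\mathcal L(\xi,Y)=D_u\xi+\tfrac12Y\circ du\circ j .
\]
Take $p>2$ and $k$ larger than all contact orders. Let $W_0^{k,p}$ be the closure of the smooth sections supported away from the marked points. It consists of the sections whose $(k-1)$-jets vanish at these points.

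We claim that $\mathcal L:W_0^{k,p}\oplus\mathcal Y\to W_0^{k-1,p}$ is onto. Its range is closed because $D_u$ is Fredholm. A functional annihilating the range is determined by a distribution $\zeta$ on $\Sigma\setminus\{z_1,\dots,z_\ell\}$. It satisfies $D_u^*\zeta=0$, so it is smooth. At an injective immersed point mapped outside $V$, the term $Y\circ du\circ j$ takes arbitrary values \cite[Lemma 3.2.2]{McS}. Cutting off $Y$ shows that $\zeta$ vanishes there. Such points are dense, so $\zeta=0$.

It follows that any local solutions of $D_u\xi=0$ near the marked points can be cut off and corrected to an element of $\ker\mathcal L$ with the same $(k-1)$-jets. Local solutions exist with any leading term $z^s\xi_0$. Indeed, the substitution $\xi=z^s\xi'$ gives a Cauchy--Riemann equation for $\xi'$ with bounded coefficients, and this is locally solvable with $\xi'(0)=\xi_0$.

Taking $s=0$ shows that evaluation at the marked points is a submersion from the universal moduli space to $X^\ell$. Now raise the contact orders one step at a time. On the locus where the order at a marked point is at least $s\ge1$, the normal coefficient of $z^s$ is a section of a complex line bundle. A variation with leading term $z^s\xi_0$ at this point, and with zero jets at the others, changes this coefficient arbitrarily. It preserves the evaluation and all earlier conditions to first order. Hence the contact conditions are transverse, and evaluation is a submersion from their solution set to $V^\ell$.

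In complex dimensions, the marked points add $\ell$ and the contact conditions remove $\sum l_{A_i}$. The conditions on the images of the marked points remove $\ell-r$. This gives \eqref{dimension}. All of these conditions have complex coorientations. The Sard--Smale theorem and Taubes' exhaustion argument \cite[Chapter 3]{McS} finish the proof, for single structures and for paths.
\end{proof}

The curves in $\M(J)$ have $\delta=0$ and $r=n$. So $\dim\M(J)=2(e_A+a)$, as stated earlier.

Every type which occurs along a generic path has $2e+1\ge0$, hence $e\ge0$. Apply this to a single component $C_i$, and let $f_i$ be the part of its intersection number with $V$ located at $Q$. Since $C_i$ has at most $l_{A_i}-f_i$ points on $V\setminus Q$, we obtain
\begin{equation}\label{each}
d_{A_i}\ge f_i\ge0 .
\end{equation}

\subsection{Changing the Normal Operator}
This subsection is not needed for Theorem \ref{main}(1). Suppose that $J'=J$ along an embedded $J$-holomorphic curve $S$. By the formula for the linearized Cauchy--Riemann operator, the normal operators differ by
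\begin{equation}\label{difference}
D'_S\xi-D_S\xi=\tfrac12\big(\nabla_\xi(J'-J)\circ J|_{TS}\big)^{\perp},
\end{equation}
where $\perp$ denotes the normal component.

\begin{lemma}\label{realize}
Let $b:N_S\to\Lambda^{0,1}T^*S\otimes N_S$ be a real linear bundle map. There is a compatible $J^b$ for which the normal operator of $S$ is $D_S+b$. It equals $J$ along $S$ and outside a given neighborhood of the support of $b$. It depends smoothly on $(\omega,J,b)$ and equals $J$ when $b=0$.
\end{lemma}

\begin{proof}
Put $J^b=J\exp(-JY)$, where $Y$ is symmetric, anticommutes with $J$ and vanishes along $S$. The block $TS\to N_S$ of a symmetric antilinear endomorphism is an arbitrary antilinear map. So we may choose $Y$ linear in the normal coordinate such that \eqref{difference} equals $b\xi$, and then cut it off.
\end{proof}

Take $S=V$ and let $-b$ be the antilinear part of $D_V$. This shows that $\JC$ is nonempty, and that a path with ends in $\JC$ can be replaced by a path in $\JC$.

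\section{The Structure of $\M$}

Fix a generic path $J_t$ and a sequence $(t_\nu,C_\nu,y_\nu,x_\nu)$ with no convergent subsequence in $\M$. After passing to a subsequence, $(t_\nu,y_\nu,x_\nu)\to(t,y,x)$ and
\[
C_\nu\to C=mV+C',\qquad C'=\sum_i m_iC_i .
\]
Here the $C_i\ne V$ are distinct irreducible $J_t$-holomorphic curves, with classes $A_i$. Their normalizations together form a simple curve $u$. Let $e$ be the number \eqref{dimension} for its type.

\subsection{Compactness}\label{compact}

\begin{lemma}\label{numerical}
Let $B=\sum n_iB_i$, where $n_i\ge1$ and the $B_i$ are the classes of distinct irreducible $J$-holomorphic curves with $d_{B_i}\ge0$. Each of these curves has $B_i^2\ge0$ or is an exceptional sphere. If $B\cdot B_i\ge-1$ for the exceptional ones, then every term on the right of
\begin{equation}\label{identity}
2d_B-2\sum_i n_id_{B_i}=\sum_i n_i\,(B-B_i)\cdot B_i
\end{equation}
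is nonnegative.
\end{lemma}

\begin{proof}
Both sides of \eqref{identity} equal $B^2-\sum n_iB_i^2$. If $B_i^2\ge0$, then $(B-B_i)\cdot B_i\ge0$ by positivity of intersections. Otherwise $B_i^2=d_{B_i}+g_{B_i}-1$ forces $d_{B_i}=g_{B_i}=0$. The curve is then an exceptional sphere, and $(B-B_i)\cdot B_i=B\cdot B_i+1$.
\end{proof}

\begin{prop}\label{drop}
Suppose that $m=0$. If all $m_i=1$, or if all moving contacts have order one, then $e\le e_A-1$.
\end{prop}

\begin{proof}
We have $C\cap V=F+\sum s_jx_j$. Therefore $r\le n$ and $\sum m_if_i\ge f$.

Suppose first that $C$ is irreducible of multiplicity one. Then $e=d_A-\delta-l_A+r\le e_A$. Equality would mean that $C$ is embedded and that the $x_j$ are distinct points of $V\setminus Q$. The sequence would then converge in $\M$, contrary to assumption.

In all other cases we claim that
\begin{equation}\label{strict}
\sum_i m_id_{A_i}\le d_A-1 .
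\end{equation}
By \eqref{each}, all $d_{A_i}\ge0$. Suppose that $C_i$ is an exceptional sphere. Its normal operator has index zero. It has no kernel, because the zeros of a solution count positively and the normal bundle has degree $-1$. So $C_i$ persists as a $J_{t_\nu}$-holomorphic sphere. This sphere has smaller area than $C_\nu$, so the two are distinct and $A\cdot A_i\ge0$.

Thus Lemma \ref{numerical} applies to $A$, and an exceptional component gives a positive term in \eqref{identity}. If there is none, we still get a positive term when there are several components, since $C$ is connected. There remains the case $A=m_1A_1$ with $m_1\ge2$. Here the term is positive unless $A_1^2=0$, that is, unless $d_{A_1}+g_{A_1}=1$. But $d_{A_1}=0$ would then make $A$ multiply toroidal, and $g_{A_1}=0$ would give $g_A=1-m_1<0$. This proves \eqref{strict}.

If all $m_i=1$, then \eqref{dimension} and \eqref{strict} give $e\le d_A-1-l_A+n=e_A-1$. If the moving contacts have order one, we use $r\le\sum(l_{A_i}-f_i)$, then \eqref{each}, then \eqref{strict}:
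\begin{equation}\label{key}
e\le\sum_i(d_{A_i}-f_i)\le\sum_i m_i(d_{A_i}-f_i)\le d_A-1-f=e_A-1 .
\end{equation}
\end{proof}

\subsection{Curves Limiting into $V$}
This subsection is used only for Theorem \ref{main}(2). Assume that the path lies in $\JC$.

\begin{lemma}\label{abel}
On the Riemann surface $(V,J_t)$ there is an isomorphism
\begin{equation}\label{picard}
\mathcal O\big(F+\textstyle\sum s_jx_j-C'\cap V\big)\cong N^{\otimes m}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{A logarithmic form.} Write $J=J_t$. Realize $N$ as the symplectic complement of $TV$, and use the exponential map to identify a neighborhood of its zero section with a neighborhood of $V$. Let $J_N$ be the complex structure on the total space of the holomorphic bundle $N$. Let $(v,w)$ be local holomorphic base and fiber coordinates. For a holomorphic 1-form $\eta$ on $V$, the form
\[
\Theta=\frac1{2\pi i}\,\frac{dw}{w}\wedge\eta
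\]
is well defined and closed on $N\setminus V$.

The structures $J$ and $J_N$ agree along $V$ and have the same normal operator. Hence $J-J_N=O(|w|)$, and by \eqref{difference} its block from the base direction to the fiber direction is $O(|w|^2)$. Since $\Theta(\tau,J_N\tau)=0$, every unit vector $\tau$ satisfies
\begin{equation}\label{bound}
|\Theta(\tau,J\tau)|=|\Theta(\tau,(J-J_N)\tau)|\le \mathrm{const}\cdot\big(|w|+|dw(\tau)|\big).
\end{equation}
Choose a cutoff function $\rho$, supported in the neighborhood and equal to $1$ near $V$. Arrange that the support of $d\rho$ avoids the images of the nodes of the limiting stable map.

\emph{A push-off of $V$.} Let $\sigma$ be a meromorphic section of $N$ with simple zeros and poles, and put $\varphi=\epsilon/(1+|\sigma|^2)$. The section $\varphi\sigma$ is smooth. For small $\epsilon$ its graph $V'$ lies in $\{\rho=1\}$. With signs, $V'\cap V=\operatorname{div}\sigma$. Moreover
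\[
\int_{V'}\Theta=\frac1{2\pi i}\int_V d(\log\varphi\cdot\eta)=0,
\]
because $\log\varphi$ has only logarithmic singularities. These choices can be made continuously in $t$. This gives $\eta_\nu$, $\Theta_\nu$, $\sigma_\nu$ and $V'_\nu$ for $J_{t_\nu}$, with a uniform constant in \eqref{bound}.

\emph{Stokes' theorem.} The cycle $S_\nu=C_\nu-C'-mV'_\nu$ bounds a chain $R_\nu$. We take $R_\nu$ to consist of the short geodesic homotopy between $C_\nu$ and its limit, together with $m$ copies of the linear homotopy between $V$ and $V'_\nu$. Suppose first that $S_\nu$ and $R_\nu$ are transverse to $V$. Stokes' theorem outside a shrinking tube around $V$ gives
\begin{equation}\label{stokes}
\int_{S_\nu}\rho\,\Theta_\nu-\int_{R_\nu}d\rho\wedge\Theta_\nu=\pm\int_{R_\nu\cap V}\eta_\nu .
\end{equation}
So the left side, as a functional of $\eta_\nu$, represents up to sign the Abel--Jacobi image of the divisor $S_\nu\cap V$. This conclusion holds in general by a small perturbation. A contact of order $s$ splits into $s$ transverse points, and the poles of $dw/w$ remain simple and hence uniformly integrable.

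Now let $\nu\to\infty$. The integral over $R_\nu$ tends to zero, since $C_\nu$ converges smoothly over the support of $d\rho$. By \eqref{bound}, the form $\rho\Theta_\nu$ is uniformly bounded on $C_\nu$, so small neighborhoods of the nodes and of the constant components contribute arbitrarily little. Also by \eqref{bound}, it tends to zero almost everywhere on the parts of $C_\nu$ which converge to covers of $V$. By dominated convergence, both $\int_{C_\nu}\rho\Theta_\nu$ and $\int_{C'}\rho\Theta_\nu$ tend to $\int_{C'}\rho\Theta$.

Hence the Abel--Jacobi image of $C_\nu\cap V-C'\cap V-m\operatorname{div}\sigma_\nu$ tends to zero. Abel's theorem gives \eqref{picard}.
\end{proof}

\begin{prop}\label{dropV}
Suppose that $V$ is stable, that \eqref{star} holds and that the path is generic in $\JC$. Then the triples $(t,u,x)$ which arise from limits with $m\ge1$ lie in countably many manifolds of dimension at most $2(e_A-1)+1$.
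\end{prop}

\begin{proof}
Fix $m\ge1$, the $m_i$ and the type of $u$, allowing $u$ to be empty. On the universal space of triples $(J,u,x)$ with $x\in V^n$, condition \eqref{picard} is an equation in the Picard variety of $V$.

This equation is transverse. Lemma \ref{realize} with complex linear $b$ moves the class of $N$ in any direction, and it keeps the complex structure of $V$ fixed. By the surjectivity proved in Lemma \ref{generic}, such a variation extends to a tangent vector of the universal space which fixes $x$ and the images of all contact points. The Sard--Smale theorem now shows that, over a generic path, the solutions form a manifold of dimension $2(e+n-g_{\mathfrak V})+1$.

Apply Lemma \ref{numerical} to $A-\mathfrak V=(m-1)\mathfrak V+\sum m_iA_i$. Its hypotheses hold by stability, \eqref{each} and \eqref{star}. We obtain
\[
e\le\sum_i d_{A_i}\le d_{A-\mathfrak V}=d_A-l_A+g_{\mathfrak V}-1 .
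\]
Therefore $e+n-g_{\mathfrak V}\le e_A-1$.
\end{proof}

\section{The Relative Ruan Invariant}

\subsection{Invariance}\label{invariance}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{generic}, $\M$ is an oriented manifold of dimension $2(e_A+a)+1$ with boundary $\M(J_1)-\M(J_0)$. Consider the limit $(t,y,x)$ of a divergent sequence with $m=0$. The points $x_j$ are among the contact points of the simple curve $u$, and the $a$ points of $y$ lie on its image. By Lemma \ref{generic} and Proposition \ref{drop}, all such limits lie in the smooth images of countably many manifolds of dimension at most
\[
2(e_A-1)+1+2a=\dim\M-2 .
\]
Over $t=0,1$ the dimensions are smaller by one.

A generic $W$ is transverse to $\ev$ and to all of these maps. Its fiber product with $\M$ is then an oriented 1-manifold, and $W$ misses the limits just described. Limits with $m\ge1$ are excluded by hypothesis. So this 1-manifold is compact. Its boundary is $\ev^{-1}(Z_1)-\ev^{-1}(Z_0)$, which proves (1).

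(2) When $m\ge1$, the points of $y$ lie on $V\cup C'$. By Proposition \ref{dropV}, these limits also lie in images of manifolds of dimension at most $\dim\M-2$, and a generic $W$ misses them. Along any path $\omega_t$, generic structures in $\JC$ at the two ends can be joined within $\JC$, by Lemma \ref{realize}. So (1) applies. Finally, the count is unchanged when all choices are pulled back by a diffeomorphism.
\end{proof}

\subsection{Two Counterexamples}
In both examples we complete $\mathcal K_V$ to a compact moduli space by adding finitely many solutions which $Ru^V$ does not count. We then change the sign of one of them.

\begin{lemma}\label{sign}
Let $\beta$ be a $(0,1)$-form on an elliptic curve with $\int\beta\wedge dz\ne0$. For small $\epsilon>0$ the operators
\[
h\mapsto\bar\partial h+\epsilon\beta h\qquad\text{and}\qquad h\mapsto\bar\partial h+\epsilon\beta\bar h
\]
on functions are invertible, with signs $+1$ and $-1$ respectively.
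\end{lemma}

\begin{proof}
The kernel and cokernel of $\bar\partial$ are the complex lines spanned by $1$ and $[\beta]$. If a perturbation induces an isomorphism between them, then for small $\epsilon$ the perturbed operator is invertible and has the sign of that isomorphism. Here the induced maps are $c\mapsto c$ and $c\mapsto\bar c$.
\end{proof}

The form $\beta$ can be supported in any given disk.

\begin{proof}[Proof of Theorem \ref{false}(1)]
Here $d_A=l_A=9$ and $a=n=e_A=0$. Start with the standard complex structure, and let $Q$ be the transverse intersection of $V$ with another cubic. Let $\mathcal N$ be the space of all connected embedded curves in class $A$ through $Q$. It consists of $\M$ and the curve $V$ itself.

The linearized problem at $V$ is equivalent to the operator $\bar\partial$ on $N(-Q)$, and this bundle is trivial. Apply Lemmas \ref{realize} and \ref{sign} in a disk disjoint from $Q$. We obtain $J^\pm\in\JV$ for which $V$ is a non-degenerate point of $\mathcal N$ with sign $\pm1$. This is an open condition on $(J,Q)$. Replace $(J^\pm,Q)$ by arbitrary nearby generic pairs, and join these by a generic path.

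Over this path $\mathcal N$ is compact. Indeed, a divergent sequence in $\M$ cannot have $m=0$, since Proposition \ref{drop} would give $e<0$. So its limit contains $V$. By area the limit equals $V$, and the convergence is smooth. The signed counts of $\mathcal N$ at the two ends therefore agree:
\[
Ru^V(J^+)+1=Ru^V(J^-)-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}(2)]
Let $J_*$ be the complex structure of $X$, and let $\omega$ be a K\"ahler form in the class $-K$. Since $K^2=1$, we have $d_A=3$, $g_A=2$, $l_A=6$ and $d_{\mathfrak V}=6$. So the data are proper and $V$ is stable. The areas of $A$ and $\mathfrak V$ are $2$ and $3$, so no curves limit into $V$.

\emph{The configuration.} The pencil $|-K|$ has a single base point $o$. Let $T$ be a smooth member. It is an elliptic curve with normal bundle $N_T=\mathcal O(o)$. The system $|-3K|$ is very ample and embeds $T$ as a plane cubic. Let $V$ be a general member through $o$. Then $V$ is smooth and $T\cap V=o+q_1+q_2$ consists of three distinct points. Since this divisor is equivalent to $3o$, we have $q_1+q_2\sim2o$.

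Choose the interior point $p$ on $T\setminus V$. Then $T$ is the only $J_*$-holomorphic cycle in class $-K$ through $p$. It is non-degenerate, because $N_T(-p)$ is a nontrivial bundle of degree zero. By Gromov compactness and the implicit function theorem, every nearby pair $(J,p)$ likewise has exactly one such curve. We still call it $T$; it meets $V$ transversally in three points. We work only with such nearby pairs.

Let $\mathcal N$ be the space of $J$-holomorphic maps in class $A$ from smooth surfaces of genus two, with contact orders $2,2,1,1$ and with a marked point $y$ sent to $p$. The simple maps are embedded by adjunction, and they form $\mathcal K_V$. The other maps are the double covers of $T$ branched at two points $q,q'$ of $T\cap V$. Such a cover corresponds to a line bundle $L$ with $L^2=\mathcal O(q+q')$, and its deck transformation exchanges the two choices of $y$. So there are $3\cdot4=12$ further points in $\mathcal N$, none with automorphisms.

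\emph{Compactness.} Consider a divergent sequence in $\mathcal K_V$ along a generic path $(J_t,p_t)$. Its limit cycle is not reduced, by Proposition \ref{drop} and the dimension count in Section \ref{invariance}. It has area $2$ and contains $p_t$, so it is $2T$. The divisor $2(T\cap V)$ has multiplicity two at each point, so the two tangencies converge to distinct points $q,q'$. The limiting stable map $\phi:\Sigma\to T$ is not an unbranched covering near either of them, since otherwise the approximating curves would be transverse to $V$ there.

By Riemann--Hurwitz, $2g_A-2=2$ is the sum of the following contributions:
\begin{itemize}
\item the ramification orders on the normalized nonconstant components;
\item $2$ for each node between nonconstant branches;
\item $2h-2+2k$ for each maximal connected contracted subcurve of arithmetic genus $h$ with $k$ attaching nodes, which is at least $2$ by stability.
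\end{itemize}
Both $q$ and $q'$ receive a positive contribution. Hence $\Sigma$ is smooth, and $\phi$ is one of the twelve covers. So $\mathcal N$ is compact over the path.

\emph{The signs of the covers.} At a cover $\phi$, the linearized problem is triangular with respect to the directions tangent and normal to $T$. The tangential block is the deformation problem of a double cover with prescribed branch points, with a marked preimage of $p$. It is complex linear and invertible. The normal block is $\phi^*D_T$ together with evaluation at $y$.

Split the normal block into its even and odd parts under the deck transformation. It is again triangular. The even part is $D_T$ with evaluation at $p$, which is invertible of sign $+1$ near $J_*$. So the cover is non-degenerate exactly when the odd part of $\phi^*D_T$ is invertible, and it then has the sign of this operator.

For $J_*$ the odd part is $\bar\partial$ on the degree zero bundle $N_T\otimes L^{-1}$. This bundle is trivial only if $L=\mathcal O(o)$, which requires $\{q,q'\}=\{q_1,q_2\}$. So it is trivial for exactly one cover. The other eleven covers are non-degenerate with sign $+1$ for all nearby pairs.

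Now take a disk in $T\setminus V$. After choosing a sheet of the remaining cover over this disk, odd sections are identified there with sections of $N_T$. A perturbation $b$ of $D_T$ supported in the disk then perturbs the odd part by $b$. Lemmas \ref{realize} and \ref{sign} give structures $J^\pm$, close to $J_*$ and equal to it near $V$, for which this cover is non-degenerate with sign $\pm1$. These are open conditions. Replace $(J^\pm,p)$ by arbitrary nearby generic pairs, in $\JV$ or in $\JC$, and join them by a short generic path. Then
\[
Ru^V(J^+)+12=Ru^V(J^-)+10 .\qedhere
\]
\end{proof}

\end{document}
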